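\documentclass[12pt,reqno]{article}
\usepackage[a4paper,width=170mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,braket,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\mathrm{Hom}}
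\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\VG}{\mathrm{Vec}_G^{\nu}}
\newcommand{\kb}[2]{\ket{#1}\!\bra{#2}}

\begin{document}
\title{Characterization of Twisted Quantum Doubles\\ by Measurement-Induced Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measuring part of a ground state in a product basis can entangle distant unmeasured regions. We determine which two-dimensional topological orders admit a state and a basis for which this entanglement is short-ranged. Among completely rational states, a class that contains every Levin--Wen phase, they are exactly the twisted quantum doubles of finite groups. It follows that no state in the Fibonacci or Ising string-net phase is a local neural-network state. We also obtain a converse, for locally ergodic frustration-free Hamiltonians, to Shackleton's theorem that twisted quantum doubles are free of the sign problem.
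\end{abstract}
\tableofcontents

\section{Introduction}

The Levin--Wen models realize the Drinfeld center of every unitary fusion category on a lattice \cite{LW}. Some of their ground states have a simple classical description. For a finite gauge theory, the ratio of the amplitudes of two configurations that differ in a disk can be read off near that disk. For the Fibonacci string-net, the same ratio depends on the whole net. One would like to know whether this reflects the phase or only the choice of model and basis.

The question has arisen in two settings. The first is the sign problem. Hastings showed that the double semion phase contains no stoquastic commuting Hamiltonian with local topological order \cite{Has}, and necessary conditions for stoquasticity were later found for general anyon theories \cite{SGR,Seo}. Stoquasticity is, however, stronger than the absence of a sign problem \cite{Hen,KH}. Shackleton proved that all twisted quantum doubles, including the double semion, are sign-free \cite{Sha}, which reopened the question for the remaining topological orders. The second setting is variational. Short-range neural networks represent the toric code exactly \cite{DLD}, and further orders have been represented by related constructions \cite{LGD}. The known constructions of chiral states use long-range couplings \cite{Gla}. It has been open whether Fibonacci order, or a chiral anyon theory, has a short-range representation.

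Both settings involve the same property of the wave function: once a buffer around a region has been measured, the region is left in an almost pure state. In other words, the \emph{measurement-induced entanglement} (MIE) is short-ranged. MIE has been used to probe sign structure \cite{Has,Lin} and has been computed for several topological states \cite{Cheng}. It is not constant on a phase, since a shallow circuit can make it long-ranged \cite{Napp}. The invariant question is whether \emph{some} state in the phase has short-range MIE in \emph{some} product basis. To our knowledge, no topological order was previously proved to fail this test.

There are two difficulties. The product basis has no a priori relation to the anyons, so the gauge group must be extracted from the wave function. Moreover, the amplitudes are complex, so arguments based on their positivity do not apply. Our strategy resembles the characterization of Levin--Wen wave functions by Liu and Zhao \cite{LZ}. They use a condition on reduced density matrices to replace an arbitrary filling of a disk by a standard one. They then force the emergent algebra into a canonical form by comparing the two channels of a four-point diagram. Our proof has two loosely analogous steps, with measurement in place of the partial trace. The standard filling corresponds to the dominant post-measurement vector, and the two channels to two crossing anyon strings.

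\begin{thmalpha}[Theorem~\ref{thm:main}, informal]
Let $\omega$ be a pure state of a two-dimensional spin system with the following properties:
\begin{enumerate}
\item Haag duality;
\item the split property;
\item a modular category of anyons;
\item generation by pair creation;
\item short-range measurement-induced entanglement in some product basis.
\end{enumerate}
Then the anyon theory of $\omega$ is a twisted quantum double $\cZ(\VG)$. Conversely, every twisted quantum double arises in this way.
\end{thmalpha}

Properties 1--4 are a lattice form of complete rationality \cite{KLM,Naa}. They do not involve the basis, and they hold throughout every Levin--Wen phase. Property 5 is the only restriction on the wave function. We assume neither a Hamiltonian nor translation invariance.

The gauge group is found as follows. Call an anyon \emph{diagonal} if it cannot be distinguished from the vacuum, up to absolute continuity, by the outcomes of measuring every site.

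\begin{thmalpha}[Theorem~\ref{thm:lagrangian}]
Under the same assumptions, the diagonal anyons form a braided subcategory equivalent to $\Rep(G)$ for a finite group $G$. Every anyon that braids trivially with all diagonal anyons is itself diagonal.
\end{thmalpha}

Theorem A settles the variational question for completely rational states. It also settles the sign problem for those that come from locally ergodic frustration-free Hamiltonians. We do not treat general sign-free Hamiltonians.

Section~\ref{sec:LW} fixes notation and recalls the Levin--Wen model, and Section~\ref{sec:sectors} recalls sector theory. Section~\ref{sec:axioms} states the axioms and verifies them in examples. Section~\ref{sec:main} proves the theorems. Appendix~\ref{app} shows that Levin--Wen phases are completely rational.

\section{Spin Systems and the Levin--Wen Model}\label{sec:LW}

\subsection{Observables and cones}

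Each site of $\mathbb Z^2$ carries a finite-dimensional Hilbert space with a chosen orthonormal basis. For $V\subset\mathbb Z^2$, let $X_V$ be the set of basis configurations on $V$. Let $\fA(V)$ be the quasi-local algebra and $\fD(V)=C(X_V)$ its diagonal subalgebra. We omit $V$ when $V=\mathbb Z^2$. A \emph{flip} is a unitary that permutes the basis at one site. Flips normalize $\fD$, and together with $\fD$ they generate $\fA$.

Fix a pure state $\omega$ with GNS space $\cH$ and vector $\Omega$, and regard $\fA$ as acting on $\cH$. Put
\[
R(V)=\fA(V)'',\qquad D(V)=\fD(V)'',\qquad D=\fD''.
\]
Since $\omega$ is pure, every $R(V)$ is a factor. For a finite set $B$ and any operator $T$ on $\cH$,
\begin{equation}\label{eq:finite}
T=\sum_{s,t\in X_B}\kb{s}{t}\,T_{st},\qquad T_{st}=\sum_{r\in X_B}\kb{r}{s}\,T\,\kb{t}{r}.
\end{equation}
Each $T_{st}$ commutes with $\fA(B)$, and with every observable outside $B$ that commutes with $T$.

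Place the origin off the lattice, and let $B_m$ be the set of sites within distance $m$ of it. An \emph{arc} is a connected set of directions such that both it and its complement have nonempty interior. The same letter denotes the cone of sites in those directions. We write $I\Subset J$ if the closure of $I$ lies in the interior of $J$. The symbol $I^+$ denotes an arbitrarily small enlargement with $I\Subset I^+$.

\subsection{The Levin--Wen ground state}

Let $\cC$ be a unitary fusion category. We use the square-lattice model of \cite{BK1,BK2}. The site space is $\bigoplus\Hom(ab,cd)$, summed over simple labels of the four incident edges. The commuting edge and plaquette projectors have a unique frustration-free state $\omega_\cC$. On a connected region without holes, with labels $x_1,\dots,x_k$ fixed on the outgoing edges, the common range of the interior projectors is
\begin{equation}\label{eq:skein}
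\Hom(\one,x_1\cdots x_k);
\end{equation}
see for example \cite[Section 2]{LZ}.

A state is \emph{in the phase of} $\cC$ if it is obtained from $\omega_\cC$, together with product ancillas, by a circuit of bounded depth and range. For a finite group $G$ and $\nu\in H^3(G,U(1))$, the center $\cZ(\VG)$ is called a \emph{twisted quantum double}.

\section{Superselection Sectors}\label{sec:sectors}

A representation $\rho$ of $\fA$ on $\cH$ is \emph{localized} in an arc $I$ if it is the identity on $\fA(I^c)$. It is a \emph{sector} if, for every arc $I$, it is unitarily equivalent to a representation localized in $I$. A sector extends normally to $R(J)$ for every arc $J$.

Suppose that $R(I^c)'\subset R(I^+)$ and that $R(I)$ is properly infinite, for every arc $I$. We recall the standard consequences \cite{Oga,BK2}.

Fix a forbidden direction containing no site, and call an arc \emph{allowed} if its closure avoids this direction. Let $\fB$ be the union of the algebras $R(I)$ over allowed arcs. A sector localized in an allowed arc extends to an endomorphism of $\fB$, normal on each $R(I)$. Intertwiners between sectors localized in $I$ lie in $R(I^+)$. The tensor product is composition, with $S\otimes T=S\rho(T)$ when $S$ has source $\rho$. There is a natural unitary braiding $c_{\rho,\sigma}$, and $c_{\rho,\sigma}=1$ when $\rho$ is localized strictly to the left of $\sigma$.

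We write $\cS$ for the category of sectors with finite-dimensional endomorphism algebra, and call it the \emph{anyon theory} of $\omega$. Since $R(I)'$ is properly infinite, the weak and ultraweak topologies agree on $R(I)$.

\section{The Axioms}\label{sec:axioms}

\subsection{Axioms of the anyon theory}

Let an allowed arc $J$ be divided into consecutive arcs $K_1,I,K_2$. Choose small enlargements $K_1^+,K_2^+$ with disjoint closures, and put
\begin{equation}\label{eq:QM}
\cQ=R(J)\cap R(I)',\qquad \cM=R(K_1^+)\vee R(K_2^+).
\end{equation}
For each simple $\sigma\in\cS$, choose $\sigma_1\cong\sigma$ and $\bar\sigma_2\cong\bar\sigma$ localized in arcs $\Subset K_1$ and $\Subset K_2$. Choose an isometry $V_\sigma\in\Hom(\one,\sigma_1\bar\sigma_2)$, with $V_\one=1$. Then $V_\sigma\in\cQ$. This operator creates a pair of anyons joined by a string across $I$. The space $\cM V_\sigma$ does not depend on the choices.

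\begin{definition}[Complete rationality]\label{def:rational}
The state $\omega$ is \emph{completely rational} if the following hold.
\begin{itemize}
\item[(R1)] \emph{Haag duality.} For every arc $I$, the factor $R(I)$ is properly infinite and $R(I^c)'\subset R(I^+)$.
\item[(R2)] \emph{Split property.} For arcs $K,K'$ with disjoint closures, multiplication induces an isomorphism $R(K)\,\bar\otimes\,R(K')\cong R(K)\vee R(K')$.
\item[(R3)] \emph{Modularity.} The category $\cS$ is a modular fusion category.
\item[(R4)] \emph{Generation by pair creation.} In the setting of \eqref{eq:QM}, $\cQ$ is contained in the weak closure of $\sum_\sigma\cM V_\sigma$.
\end{itemize}
\end{definition}

\subsection{The axiom of the wave function}

Let $F$ be finite and let $Y$ be disjoint from $F$. Measuring $Y$ in the product basis gives a random outcome $y\in X_Y$ and a conditional density matrix $\varrho_{F|y}$ on $F$. Define
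\[
\varepsilon(F|Y)=1-\mathbb E_y\,\|\varrho_{F|y}\|,
\]
where the norm is the largest eigenvalue. This quantity is at most the average von Neumann entropy of $\varrho_{F|y}$, which is the usual measure of MIE. By convexity, it does not increase when $Y$ is enlarged.

For arcs $I\Subset J$ and $n>2m$, put
\begin{equation}\label{eq:FY}
F_{m,n}=(I\cap B_n)\setminus B_{2m},\qquad Y_{m,n}=J\setminus(B_m\cup F_{m,n}).
\end{equation}
Thus $F_{m,n}$ is an annular sector, and $Y_{m,n}$ is a buffer around it whose width grows linearly with the distance from the origin.

\begin{definition}[Short-range MIE]\label{def:MIE}
The state $\omega$ has \emph{short-range MIE} in the chosen basis if, for all arcs $I\Subset J$,
\[
\lim_{m\to\infty}\ \sup_n\ \varepsilon(F_{m,n}|Y_{m,n})=0.
\]
\end{definition}

\subsection{Verification of the axioms}

\begin{proposition}\label{prop:LW}
Every state in the phase of $\cC$ is completely rational, with $\cS\simeq\cZ(\cC)$.
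\end{proposition}

The proof is in Appendix~\ref{app}. We next describe two classes of states with short-range MIE.

A \emph{local network state} is a weak$^*$ limit of normalized finite-volume wave functions
\[
\psi(x)=\prod_j\phi_j(x)\,\exp\Big(\sum_S a_S(x)\Big).
\]
Here $\phi_j$ is a complex function, possibly with zeros, of the sites within distance $r$ of $j$. The complex function $a_S$ depends only on $x_S$, and
\[
\sum_{S\ni j,\ \mathrm{diam}\,S\ge\ell}\|a_S\|_\infty\le f(\ell),\qquad \sum_\ell \ell f(\ell)<\infty,
\]
with $f$ decreasing and with $r$ and $f$ independent of the volume. This includes short-range Jastrow states, short-range restricted Boltzmann machines, and every network whose log-amplitude is a sum of outputs with bounded receptive field.

Let $H=\sum_jh_j$ have finite range, with $h_j\ge0$ and $\omega(h_j)=0$. Write $H_\Lambda$ for the sum of the terms inside $\Lambda$. Following \cite{Hen}, call $H$ \emph{sign-free} if each $H_\Lambda$ has nonpositive off-diagonal entries after conjugation by some diagonal unitary, which need not be local. Call $H$ \emph{locally ergodic} for $\omega$ if the following holds for some $r$. For every finite $F$ without holes, with $r$-neighborhood $\Lambda$, any two configurations on $\Lambda$ that have positive probability and agree outside $F$ are joined by a chain of nonzero entries of $H_\Lambda$.

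\begin{proposition}\label{prop:examples}
The following states have short-range MIE:
\begin{itemize}
\item[(a)] the Levin--Wen state of $\VG$, in the edge-label basis;
\item[(b)] local network states;
\item[(c)] frustration-free states of sign-free, locally ergodic Hamiltonians.
\end{itemize}
\end{proposition}
\begin{proof}
Write $F=F_{m,n}$ and $Y=Y_{m,n}$. For large $m$, the set $F$ has no holes, and any fixed neighborhood of it lies in $F\cup Y$.

(a) The outcome fixes the labels of the edges leaving $F$. The conditional state of each component of $F$ is supported in the space \eqref{eq:skein}, which has dimension at most one. Hence $\varepsilon(F|Y)=0$.

(b) Replace $Y$ by $Y\cap B_{n'}$ for large $n'$. Then $\varepsilon$ is continuous in the state, so it suffices to bound it in finite volume. The distance from $j\in F$ to $B_m\cup J^c$ is at least $\kappa|j|$, for some $\kappa>0$ depending only on $I$ and $J$. The terms $a_S$ that meet both $F$ and the remaining unmeasured sites therefore have total norm at most
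\[
\eta=\sum_{|j|>2m}f(\kappa|j|)+|F|\,f(n'-n).
\]
For every outcome, the conditional vector is a product vector multiplied by a function $e^{a}$ with $|a|\le\eta$. When $\eta<1$, its fidelity with that product vector is at least $e^{-4\eta}\cos^2\eta$. Let $n'\to\infty$ and then $m\to\infty$.

(c) The matrix $H_\Lambda$ is block diagonal over the classes of configurations joined by its nonzero entries. By the Perron--Frobenius theorem, each block has at most one kernel vector up to scale, and that vector has no zero entry in its block. The reduced state on $\Lambda$ is supported in the kernel. By local ergodicity, an outcome on $\Lambda\setminus F$ is compatible with only one block of positive probability. The conditional state is therefore pure.
\end{proof}

\section{Characterizing Twisted Quantum Doubles}\label{sec:main}

Throughout this section, until Theorem~\ref{thm:main}, $\omega$ is completely rational and has short-range MIE.

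\subsection{Consequences of short-range measurement-induced entanglement}

Fix arcs $I\Subset J$, and write $F$ and $Y$ for the sets in \eqref{eq:FY}. Choose a Borel map $y\mapsto v_y$ such that $v_y$ is a unit top eigenvector of $\varrho_{F|y}$ for almost every $y$. Define operators controlled by $y$:
\[
q=q_{m,n}=\kb{v_y}{v_y},\qquad w_s=\kb{s}{v_y}\quad(s\in X_F).
\]
They lie in $\fA(F)\vee D(Y)\subset R(J\setminus B_m)$. They satisfy $\sum_sw_sw_s^*=1$ and $\omega(1-q)=\varepsilon(F|Y)$.

Any two normal states of the factor $R(J)$ converge to each other in norm on $R(J\setminus B_m)$ as $m\to\infty$ \cite[Corollary 2.6.11]{BR}. Hence, for every sector $\sigma$ and vector $\xi$,
\begin{equation}\label{eq:delta}
\delta_m(\sigma,\xi):=\sup_n\|\sigma(1-q_{m,n})\xi\|\longrightarrow0.
\end{equation}

We say that $T$ \emph{intertwines} a set of observables $x$ if $T\sigma(x)=xT$ for all of them. For $T$ intertwining $\fD(Y)$, define
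\[
\Phi_{m,n}(T)=\sum_{s\in X_F}w_s\,T\,\sigma(w_s)^*.
\]
This replaces the contents of $F$ by the standard filling $v_y$ before $T$ acts, and restores them afterwards. For $T$ intertwining $\fD(J)$, let $\Phi_m(T)$ be the weak limit of $\Phi_{m,n}(T)$ along a fixed free ultrafilter in $n$.

\begin{lemma}\label{lem:clean}
We have $\|\Phi_{m,n}(T)\|\le\|T\|$. For unit vectors $\xi,\eta$,
\begin{equation}\label{eq:close}
|\langle\eta,(\Phi_{m,n}(T)-T)\xi\rangle|\le2\|T\|\big(\delta_m(\one,\eta)+\delta_m(\sigma,\xi)\big).
\end{equation}
If $T$ intertwines $\fD(J)$, then $\Phi_m(T)$ intertwines $\fA(I\setminus B_{2m})$ and $\fD(J)$, as well as every observable outside $J$ that $T$ intertwines. Moreover $\Phi_m(T)\to T$ weakly as $m\to\infty$.
\end{lemma}
\begin{proof}
The norm bound follows from $\sum_sw_sw_s^*=1$. We have $qw_s=\overline{v_y(s)}\,q$, and $T$ intertwines bounded Borel functions of $y$. Therefore
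\[
q\,\Phi_{m,n}(T)\,\sigma(q)=q\,T\,\sigma(q),
\]
which gives \eqref{eq:close}. For $s,t\in X_F$,
\[
\kb{s}{t}\,\Phi_{m,n}(T)=w_sT\sigma(w_t)^*=\Phi_{m,n}(T)\,\sigma(\kb{s}{t}).
\]
So $\Phi_{m,n}(T)$ intertwines $\fA(F)$. The operators $w_s$ commute with $\fD(J\setminus F)$ and with $\fA(J^c)$, so the relations satisfied by $T$ on these algebras are preserved. All of these statements pass to the limit in $n$. The last claim follows from \eqref{eq:delta} and \eqref{eq:close}.
\end{proof}

\begin{lemma}\label{lem:masa}
The algebra $D$ is maximal abelian, that is, $\fD'=D$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:localmasa}
R(I\cup B)\cap\fD'\subset D
\end{equation}
for every arc $I$ and finite set $B$. Let $T$ be a contraction in the left side. Fix finitely many unit vectors. Choose $m$ such that $B\subset B_{2m}$ and $\delta_m$ is small on these vectors.

By Kaplansky's density theorem, we can approximate the matrix elements of $T$ between these vectors by those of a contraction $T'\in\fA((I\cup B)\cap B_n)$, for some $n>2m$. Averaging over the unitaries of $\fD(B_{2m})$ fixes $T$, so we may assume that $T'$ commutes with $\fD(B_{2m})$. Then $T'=\sum_tp_tT_t$, with projections $p_t\in\fD(B_{2m})$ and $T_t\in\fA(F_{m,n})$. Hence
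\[
\Phi_{m,n}(T')=\sum_tp_t\langle v_y,T_tv_y\rangle\in D.
\]
By \eqref{eq:close}, this operator also approximates the chosen matrix elements of $T$. This proves \eqref{eq:localmasa}.

Now let $T\in\fD'$. By Lemma~\ref{lem:clean}, $\Phi_m(T)$ commutes with $\fD$ and with $\fA(I\setminus B_{2m})$. By \eqref{eq:finite} and (R1), it lies in $R((I^c)^+\cup B_{2m})$. So it lies in $D$ by \eqref{eq:localmasa}, and so does its weak limit $T$.
\end{proof}

\begin{lemma}\label{lem:typeI}
For arcs $I\Subset J$, the algebra $N=R(I)\vee D(J)$ contains a nonzero abelian projection.
\end{lemma}
\begin{proof}
Choose $m$ with $\delta_m(\one,\Omega)<1/2$. Put $N_m=R(I\setminus B_{2m})\vee D(J)$ and $\mathcal P=D(J)'$. The algebra $\mathcal P$ is of type I. By Lemma~\ref{lem:clean}, $\Phi_m$ is a unital completely positive map from $\mathcal P$ to $N_m'$. It is $N_m'$-bimodular because $w_s\in N_m$.

By \eqref{eq:close}, the states $\omega\circ\Phi_m$ and $\omega$ on $\mathcal P$ are at norm distance less than $2$. Thus $\omega\circ\Phi_m$ is not singular, and the normal part $\Phi^{\mathrm n}$ of $\Phi_m$ is nonzero. It is again completely positive and $N_m'$-bimodular. So $h=\Phi^{\mathrm n}(1)$ is a nonzero positive central element of $N_m'$.

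Let $z\ne0$ be a spectral projection of $h$ on which $h$ is invertible. Then $h^{-1}\Phi^{\mathrm n}$ is a normal conditional expectation from $z\mathcal Pz$ onto $N_m'z$. By a theorem of Tomiyama \cite{Tom}, the range of a normal conditional expectation on a type I algebra is of type I. Hence $N_m'z$ and $N_mz$ are of type I.

Finally, let $B=I\cap B_{2m}$. There is an algebra $N_0$ with $N_m=N_0\otimes\fD(B)$ and $N=N_0\otimes\fA(B)$. So $N_0$ and $N$ contain nonzero abelian projections.
\end{proof}

\subsection{Diagonal sectors}

\begin{definition}
A sector $e$ is \emph{diagonal} if $\cH$ is spanned by the ranges of the bounded operators $u$ satisfying
\begin{equation}\label{eq:diag}
ud=e(d)u\qquad(d\in\fD).
\end{equation}
Let $\cE\subset\cS$ be the full subcategory of diagonal sectors.
\end{definition}

If $u$ satisfies \eqref{eq:diag} and $g$ is a flip, then so does $e(g)ug^*$. The closed span of the ranges is therefore invariant under $e(\fA)$. Thus an irreducible sector is diagonal as soon as \eqref{eq:diag} has one nonzero solution.

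For $e$ localized in an allowed arc, put
\[
\cJ(e)=\{x\in\fB:\ xd=e(d)x\ \text{ for all }d\in D\cap\fB\}.
\]
If $x,x'\in\cJ(e)$, then $x^*x'$ commutes with $\fD$. So $x^*x'\in D\cap\fB$ by Lemma~\ref{lem:masa}.

\begin{lemma}\label{lem:frame}
Let $e$ be a diagonal sector localized in an allowed arc $K$. There are operators $u_i\in\cJ(e)\cap R(K^+)$ with $\sum_iu_iu_i^*=1$.
\end{lemma}
\begin{proof}
We first claim that for every arc $I$ there are operators $u_i$ such that
\begin{equation}\label{eq:frame}
\sum_iu_iu_i^*=1,\qquad u_ix=e(x)u_i\quad(x\in\fD\cup\fA(I)).
\end{equation}
Take a maximal family of nonzero partial isometries with orthogonal ranges that satisfy the second relation. The projection $p=1-\sum_iu_iu_i^*$ commutes with $e(\fD)$ and $e(\fA(I))$. Suppose that $p\ne0$. Since $e$ is diagonal, there is $T\ne0$ that intertwines $\fD$ and satisfies $T=Tp$.

Apply Lemma~\ref{lem:clean} with $\sigma=e$. For large $m$, the operator $T'=\Phi_m(T)$ is nonzero and intertwines $\fD$ and $\fA(I\setminus B_{2m})$. Also $T'=T'p$, because $p$ commutes with each $e(w_s)$. For configurations $t$ on $I\cap B_{2m}$, put
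\[
T_t=\sum_r\kb{r}{t}\,T'\,e(\kb{t}{r}).
\]
Each $T_t$ intertwines $\fD$ and $\fA(I)$, and $T_t=T_tp$. Since $T'=\sum_t\kb{t}{t}T_t$, some $T_t$ is nonzero. The partial isometry in the polar decomposition of $T_t^*$ then contradicts maximality. This proves \eqref{eq:frame}.

Take $I=K^c$. The resulting $u_i$ commute with $\fA(K^c)$, so they lie in $R(K^+)$. It remains to show that $u_i\in\cJ(e)$. Let $d\in D\cap R(L)$ with $L$ allowed, and let $u'_j$ satisfy \eqref{eq:frame} for $I=L$. By normality, $u'_jd=e(d)u'_j$. The operator $u_j'^*u_i$ commutes with $\fD$, and hence with $d$. Therefore
\[
u_id=\sum_ju'_j\,u_j'^*u_i\,d=\sum_ju'_j\,d\,u_j'^*u_i=e(d)u_i.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tannakian}
The category $\cE$ is a fusion subcategory of $\cS$. It is braided equivalent to $\Rep(G)$ for a finite group $G$.
\end{proposition}
\begin{proof}
Let $e,e'\in\cE$, and choose $u_i,u'_j$ as in Lemma~\ref{lem:frame}. If $x\in\cJ(e)$ and $y\in\cJ(e')$, then $e(y)x\in\cJ(ee')$. The ranges of the operators $e(u'_j)u_i$ span $\cH$, so $ee'$ is diagonal. The category $\cE$ also contains $\one$ and is closed under direct sums and subobjects. It is therefore a fusion subcategory.

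We claim that
\begin{equation}\label{eq:flip}
c_{e,e'}\,e(y)x=e'(x)y\qquad(x\in\cJ(e),\ y\in\cJ(e')).
\end{equation}
By naturality of the braiding, we may replace $e$ and $e'$ by equivalent sectors. So assume that $e$ is localized strictly to the left of $e'$. Then $c_{e,e'}=1$. We may also choose $u_i$ and $u'_j$ in disjoint cones, so that they commute, $e(u'_j)=u'_j$ and $e'(u_i)=u_i$. Put $f=u_i^*x$ and $f'=u_j'^*y$, which lie in $D\cap\fB$. Then
\[
(u_iu'_j)^*e(y)x=u_i^*e(f')x=f'f,\qquad (u_iu'_j)^*e'(x)y=u_j'^*e'(f)y=ff'.
\]
These are equal because $D$ is abelian. Since $\sum_{i,j}(u_iu'_j)(u_iu'_j)^*=1$, this proves \eqref{eq:flip}.

Applying \eqref{eq:flip} twice shows that $c_{e',e}c_{e,e'}=1$, so $\cE$ is symmetric. By Deligne's theorem \cite{Del}, $\cE\simeq\Rep(G,z)$, where $G$ is finite and $z$ is a central element with $z^2=1$ that defines the parity. A simple object on which $z$ acts as $-1$ has vanishing symmetric powers in large degree.

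Let $e\in\cE$ be simple, and take $0\ne u\in\cJ(e)$. Put $t=e^{k-1}(u)\cdots e(u)u$. Then $t^*t=(u^*u)^k\ne0$. By \eqref{eq:flip}, $e^i(c_{e,e})t=t$ for $0\le i\le k-2$. So the symmetrizer on $e^k$ is nonzero for every $k$. Hence $z=1$.
\end{proof}

\subsection{A rigidity theorem}

We now work in the setting of \eqref{eq:QM}. Choose an arc $I_0\Subset I$ whose closure is disjoint from those of $K_1^+$ and $K_2^+$. Let $\tau$ be a sector localized in $I_0$. Then $\tau$ is the identity on $\cM$.

We compare the string of $\tau$, which runs along $I$, with the string of $V_\sigma$, which crosses $I$. By naturality,
\[
\tau(V_\sigma)=c_{\sigma_1\bar\sigma_2,\tau}V_\sigma=c_{\sigma_1,\tau}\,\sigma_1(c_{\bar\sigma_2,\tau})\,V_\sigma.
\]
Here $c_{\sigma_1,\tau}=1=c_{\tau,\bar\sigma_2}$, and $\sigma_1$ fixes $c_{\bar\sigma_2,\tau}$. Therefore
\begin{equation}\label{eq:cross}
\tau(V_\sigma)=\big(c_{\tau,\bar\sigma_2}\,c_{\bar\sigma_2,\tau}\big)\,V_\sigma.
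\end{equation}

\begin{lemma}\label{lem:expand}
Suppose that $\theta\in\cQ$ commutes with $\fD$. Then $\theta=\sum_\sigma x_\sigma V_\sigma$ with $x_\sigma\in\cM$, where the sum is over the simple objects of $\cE$.
\end{lemma}
\begin{proof}
For each simple $\tau$, localize $\tau$ and $\bar\tau$ in $I_0$, and take an isometry $r_\tau\in\Hom(\one,\tau\bar\tau)$. For $\tau=\one$, take the identity endomorphism and $r_\one=1$. Define
\[
\Psi_\tau(y)=r_\tau^*\tau(y)r_\tau,\qquad E=\frac1{\dim\cS}\sum_\tau d_\tau^2\,\Psi_\tau.
\]
These maps are normal, completely positive and $\cM$-bimodular. Since $\Psi_\one$ is the identity, $E(y)\ge y/\dim\cS$ for $y\ge0$.

The operator $r_\tau$ commutes with $V_\sigma$. So \eqref{eq:cross} gives
\[
\Psi_\tau(V_\sigma)=\frac{S_{\bar\sigma\tau}}{d_\sigma d_\tau}V_\sigma,
\]
where $S$ is the unnormalized $S$-matrix. By modularity, $\sum_\tau d_\tau S_{\bar\sigma\tau}=0$ for $\sigma\ne\one$. Thus $E(V_\sigma)=0$ for $\sigma\ne\one$, and (R4) implies $E(\cQ)\subset\cM$.

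By (R2), we may slice an element of $\cM$ with a normal functional on $R(K_2^+)$. The slices lie in $R(K_1^+)$, and they all vanish only if the element is zero. We have $V_\sigma x=\sigma_1(x)V_\sigma$ for $x\in R(K_1^+)$, and $\sigma_1(x)\in R(K_1^+)$ by (R1). So the slices of $E(V_{\sigma'}V_\sigma^*)$ intertwine $\sigma_1$ with $\sigma'_1$ on $\fA(K_1^+)$. They do so trivially on the complement of $K_1^+$.

Hence $E(V_{\sigma'}V_\sigma^*)=0$ for $\sigma'\ne\sigma$. For $\sigma'=\sigma$, the slices are scalars. Then $E(V_\sigma V_\sigma^*)$ lies in $R(K_2^+)$ and commutes with $\bar\sigma_2(\fA)$, so it is a scalar $\kappa_\sigma$. This scalar is positive by the lower bound on $E$. Consequently
\[
y=\sum_\sigma\kappa_\sigma^{-1}E(yV_\sigma^*)\,V_\sigma
\]
for $y\in\sum_\sigma\cM V_\sigma$. By (R4) and normality, the same formula holds for all $y\in\cQ$.

Put $x_\sigma=\kappa_\sigma^{-1}E(\theta V_\sigma^*)\in\cM$. For $d\in\fD(K_1^+)$ we have $d\,\theta V_\sigma^*=\theta V_\sigma^*\sigma_1(d)$, and so
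\[
d\,x_\sigma=x_\sigma\,\sigma_1(d).
\]
If $x_\sigma\ne0$, choose a nonzero slice $x\in R(K_1^+)$. It satisfies $dx=x\sigma_1(d)$ for $d\in\fD(K_1^+)$. The same relation holds for diagonal $d$ outside $K_1^+$, since such $d$ commutes with $x$ and is fixed by $\sigma_1$. So $x^*$ is a nonzero solution of \eqref{eq:diag}, and $\sigma$ is diagonal.
\end{proof}

Write $\cE'$ for the subcategory of objects of $\cS$ whose double braiding with every object of $\cE$ is trivial.

\begin{theorem}\label{thm:lagrangian}
We have $\cE\simeq\Rep(G)$ for a finite group $G$, and $\cE'=\cE$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:tannakian}, it remains to show that every simple $\rho\in\cE'$ is diagonal. Localize $\rho$ in $I_0$, and put $N=R(I)\vee D(J)$.

An element $\theta$ of the center $Z(N)$ lies in $R(J)$ and commutes with $R(I)$ and $\fD(J)$. Thus $\theta\in\cQ\cap\fD'$, and Lemma~\ref{lem:expand} applies. The endomorphism $\rho$ fixes $\cM$. By \eqref{eq:cross}, it also fixes $V_\sigma$ for $\sigma\in\cE$. Hence
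\begin{equation}\label{eq:center}
\rho(\theta)=\theta\qquad(\theta\in Z(N)).
\end{equation}

By Lemma~\ref{lem:typeI}, $N$ contains a nonzero abelian projection $p$. Let $z$ be its central support. The abelian algebra $A=Z(N)\vee D(J^c)$ commutes with both $N$ and $\rho(N)$. The spaces $Np\cH$ and $\rho(Np)\cH$ are both dense in $z\cH$, the second by \eqref{eq:center}. So $p$ and $\rho(p)$ both have central support $z$ in $A'$. It follows that there is $w\in A'$ with $w=\rho(p)wp\ne0$.

Define
\[
W\Big(\sum_iy_i\xi_i\Big)=\sum_i\rho(y_i)w\xi_i\qquad(y_i\in N,\ \xi_i\in p\cH),
\]
and put $W=0$ on $(1-z)\cH$. Since $p$ is abelian, $py_i^*y_jp=z_{ij}p$ for a positive matrix $(z_{ij})$ with entries in $Z(N)z$. By \eqref{eq:center}, and because $w$ commutes with each $z_{ij}$,
\[
\Big\|\sum_i\rho(y_i)w\xi_i\Big\|^2=\sum_{i,j}\langle\xi_i,z_{ij}w^*w\,\xi_j\rangle\le\|w\|^2\sum_{i,j}\langle\xi_i,z_{ij}\xi_j\rangle=\|w\|^2\Big\|\sum_iy_i\xi_i\Big\|^2.
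\]
So $W$ is well defined and bounded. It is nonzero because it agrees with $w$ on $p\cH$.

By construction, $Wy=\rho(y)W$ for $y\in N$, and in particular for $y\in\fD(J)$. Also $W$ commutes with $\fD(J^c)$, on which $\rho$ is the identity. Thus $W$ is a nonzero solution of \eqref{eq:diag}, and $\rho$ is diagonal.
\end{proof}

\begin{theorem}\label{thm:main}
A modular category is the anyon theory of a completely rational state with short-range MIE in some product basis if and only if it is braided equivalent to a twisted quantum double $\cZ(\VG)$.
\end{theorem}
\begin{proof}
Drinfeld, Gelaki, Nikshych and Ostrik \cite[Theorem 4.64]{DGNO} proved the following. A non-degenerate braided fusion category with a subcategory $\cE\simeq\Rep(G)$ satisfying $\cE'=\cE$ is braided equivalent to $\cZ(\VG)$ for some $\nu$. Together with Theorem~\ref{thm:lagrangian}, this gives one direction. The other follows from Propositions~\ref{prop:LW} and~\ref{prop:examples}(a).
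\end{proof}

\begin{corollary}
Suppose that $\cZ(\cC)$ is not a twisted quantum double. Then no state in the phase of $\cC$ has short-range MIE in any product basis, and no such state is a local network state. This applies to the Fibonacci and Ising string-nets.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Propositions~\ref{prop:LW} and~\ref{prop:examples}(b). Twisted quantum doubles have integer quantum dimensions, and the Fibonacci and Ising centers do not.
\end{proof}

In the same way, no completely rational local network state has an anyon theory with nonzero central charge modulo $8$.

\begin{corollary}\label{cor:sign}
The anyon theories of completely rational frustration-free states of sign-free, locally ergodic Hamiltonians are exactly the twisted quantum doubles.
\end{corollary}
\begin{proof}
One direction follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:examples}(c). The other is essentially Shackleton's observation \cite{Sha}, which we recall.

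In the Levin--Wen model of $\VG$, consider a class of configurations joined by $H_\Lambda$. The plaquette operators that do not vanish on this class give a representation of a power of $G$ by monomial matrices. The underlying action on configurations is free and transitive. Choosing as basis the orbit of one configuration removes all phases, so the model is sign-free. It is locally ergodic because the space \eqref{eq:skein} has dimension at most one.
\end{proof}

\section{Discussion}

We close with the origins of the tools used above, and with the limits of the result.

The scheme of standardizing the filling of a region and then comparing two channels has a parallel in \cite{LZ}, although we do not use the main theorems of that paper. Lemma~\ref{lem:clean} is an analogue of the cleaning lemma of quantum error correction \cite{BT}, applied to a measured state. The expansion in pair-creation operators in Lemma~\ref{lem:expand} follows the analysis of two-interval inclusions by Kawahigashi, Longo and M\"uger \cite{KLM}, which Naaijkens brought to spin systems \cite{Naa}. Hastings \cite{Has} connected entanglement after measurement with the sign problem. He also suggested that stoquastic commuting models should be discrete gauge theories.

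Three limits should be stated. First, we verify complete rationality only for Levin--Wen phases defined by circuits. For other states, including chiral ones, it is a hypothesis. Second, the theorem constrains only the anyon theory, so it does not exclude an invertible chiral factor such as the $E_8$ state. Third, Corollary~\ref{cor:sign} requires frustration-freeness and local ergodicity. We have not shown that a general gapped sign-free Hamiltonian has a twisted quantum double as its anyon theory.

\appendix
\section{Complete Rationality of Levin--Wen Phases}\label{app}

We prove Proposition~\ref{prop:LW}. A circuit moves supports by a bounded distance, and a product ancilla state adds a type I factor to each region. Both operations preserve the statements below, after enlarging cones by a bounded distance, and both preserve the anyon theory \cite{Oga}. So we may take $\omega=\omega_\cC$.

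\emph{Axioms (R1) and (R3).} Haag duality for this state is proved in \cite{OPR,NPW}. We use it in the form $R(\Lambda^c)'\subset R(\Lambda^{+s})$, where $\Lambda^{+s}$ is the cone $\Lambda$ enlarged by a fixed distance $s$. The set $I^{+s}\setminus I^+$ is finite, so \eqref{eq:finite} gives $R(I^c)'\subset R(I^+)$. Cone algebras of gapped ground states are infinite factors \cite[Lemma 5.3]{Oga}. Bols and Kj\ae r \cite{BK2} prove that $\cS\simeq\cZ(\cC)$, which is modular.

\emph{Axiom (R2).} The state $\omega$ is a product on regions beyond a fixed distance from each other. After removing a finite set, this applies to $K$ and $K'$. Since $R(K\cup K')$ is a factor, the representation of $\fA(K\cup K')$ is quasi-equivalent to the GNS representation of the restricted state. This gives (R2).

\emph{Axiom (R4).} For $i=1,2$, choose a cone $\Lambda_i\subset K_i^+$ that contains all but finitely many sites of $K_i$. Move its apex far from the origin, so that $\Lambda_i^{+s}\subset K_i^+$ and the two cones are far apart. Put $O=(\Lambda_1\cup\Lambda_2)^c$. By \eqref{eq:finite}, it suffices to prove
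\[
R(O)'\subset\sum_\sigma\cM V_\sigma.
\]
We localize $\sigma_1$ in $\Lambda_1$ and $\bar\sigma_2$ in $\Lambda_2$, so that $V_\sigma\in R(O)'$.

Let $P_i\in R(\Lambda_i^c)$ be the product of the Levin--Wen projectors that do not meet $\Lambda_i$. Let $P\in R(O)$ be the product of those that meet neither cone. We use two facts from the skein description of the model with holes \cite{BK1,BK2,JNPW}.
\begin{itemize}
\item[(S1)] The space $P\cH$ is the orthogonal sum of the subspaces with anyon types $\sigma$ and $\bar\sigma$ in the two cones. The summand for $\sigma=\one$ is $\cK\cong P_1\cH\otimes P_2\cH$, with operators near $\Lambda_i$ acting on the $i$th factor. The summand for $\sigma$ is $V_\sigma^*\cK$, and $V_\sigma^*$ is a nonzero multiple of an isometry on $\cK$.
\item[(S2)] The algebra $P_iR(\Lambda_i^c)P_i$ is generated by boundary operators. These are local operators in $O$, within a fixed distance of $\Lambda_i$, that commute with the projectors in $P_i$ and preserve $\cK$.
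\end{itemize}

Let $y\in R(O)'$. It commutes with $P$. By (S1),
\[
y|_\cK=\sum_\sigma V_\sigma^*x_\sigma,
\]
where $x_\sigma$ is a scalar multiple of the compression of $V_\sigma y$ to $\cK$. Each $x_\sigma$ commutes with the boundary operators of both cones. By (S2) and the commutation theorem for tensor products,
\[
x_\sigma\in\big(P_1R(\Lambda_1^c)P_1\big)'\,\bar\otimes\,\big(P_2R(\Lambda_2^c)P_2\big)'=R(\Lambda_1^c)'P_1\,\bar\otimes\,R(\Lambda_2^c)'P_2.
\]
So $x_\sigma$ is the restriction to $\cK$ of an element
\[
\tilde x_\sigma\in R(\Lambda_1^c)'\vee R(\Lambda_2^c)'\subset\cM\cap R(O)'.
\]
The operator $y-\sum_\sigma V_\sigma^*\tilde x_\sigma$ commutes with $R(O)$ and vanishes on $\cK$. Since $\cK$ contains $\fA(\Lambda_1\cup\Lambda_2)\Omega$, the space $R(O)\cK$ is dense in $\cH$. Hence $y=\sum_\sigma V_\sigma^*\tilde x_\sigma$. Taking adjoints proves (R4).\qed

\begin{thebibliography}{DGNO10}\small
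\bibitem[BK25]{BK1} A. Bols and B. Kj\ae r, Sector theory of Levin--Wen models I: Classification of anyon sectors, preprint (2025).
\bibitem[BK26]{BK2} A. Bols and B. Kj\ae r, Sector theory of Levin--Wen models II: Fusion and braiding, arXiv:2603.01936.
\bibitem[BR87]{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.
\bibitem[BT09]{BT} S. Bravyi and B. Terhal, A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes, New J. Phys. 11 (2009), 043029.
\bibitem[C+24]{Cheng} Z. Cheng, R. Wen, S. Gopalakrishnan, R. Vasseur and A. C. Potter, Universal structure of measurement-induced information in many-body ground states, Phys. Rev. B 109 (2024), 195128.
\bibitem[Del02]{Del} P. Deligne, Cat\'egories tensorielles, Mosc. Math. J. 2 (2002), 227--248.
\bibitem[DLD17]{DLD} D.-L. Deng, X. Li and S. Das Sarma, Machine learning topological states, Phys. Rev. B 96 (2017), 195145.
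\bibitem[DGNO10]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, On braided fusion categories I, Selecta Math. 16 (2010), 1--119.
\bibitem[G+18]{Gla} I. Glasser, N. Pancotti, M. August, I. D. Rodriguez and J. I. Cirac, Neural-network quantum states, string-bond states, and chiral topological states, Phys. Rev. X 8 (2018), 011006.
\bibitem[Has16]{Has} M. B. Hastings, How quantum are non-negative wavefunctions?, J. Math. Phys. 57 (2016), 015210.
\bibitem[Hen21]{Hen} I. Hen, Determining quantum Monte Carlo simulability with geometric phases, Phys. Rev. Research 3 (2021), 023080.
\bibitem[JNPW23]{JNPW} C. Jones, P. Naaijkens, D. Penneys and D. Wallick, Local topological order and boundary algebras, arXiv:2307.12552.
\bibitem[KH26]{KH} A. Karakashian and I. Hen, Dismantling the stoquastic dichotomy, arXiv:2607.18596.
\bibitem[KLM01]{KLM} Y. Kawahigashi, R. Longo and M. M\"uger, Multi-interval subfactors and modularity of representations in conformal field theory, Commun. Math. Phys. 219 (2001), 631--669.
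\bibitem[LW05]{LW} M. A. Levin and X.-G. Wen, String-net condensation: A physical mechanism for topological phases, Phys. Rev. B 71 (2005), 045110.
\bibitem[L+23]{Lin} C.-J. Lin, W. Ye, Y. Zou, S. Sang and T. H. Hsieh, Probing sign structure using measurement-induced entanglement, Quantum 7 (2023), 910.
\bibitem[LZ26]{LZ} Z. Liu and Z. Zhao, Axiomatization of the Levin--Wen wave function, arXiv:2608.21109.
\bibitem[LGD19]{LGD} S. Lu, X. Gao and L.-M. Duan, Efficient representation of topologically ordered states with restricted Boltzmann machines, Phys. Rev. B 99 (2019), 155136.
\bibitem[Naa13]{Naa} P. Naaijkens, Kosaki--Longo index and classification of charges in 2D quantum spin models, J. Math. Phys. 54 (2013), 081901.
\bibitem[NPW26]{NPW} P. Naaijkens, D. Penneys and D. Wallick, Local topological order, Haag duality, and reflection positivity, arXiv:2605.10693.
\bibitem[N+22]{Napp} J. C. Napp, R. L. La Placa, A. M. Dalzell, F. G. S. L. Brand\~ao and A. W. Harrow, Efficient classical simulation of random shallow 2D quantum circuits, Phys. Rev. X 12 (2022), 021021.
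\bibitem[Oga22]{Oga} Y. Ogata, A derivation of braided $C^*$-tensor categories from gapped ground states satisfying the approximate Haag duality, J. Math. Phys. 63 (2022), 011902.
\bibitem[OPR25]{OPR} Y. Ogata, D. P\'erez-Garc\'ia and A. Ruiz-de-Alarc\'on, Haag duality for 2D quantum spin systems, arXiv:2509.23734.
\bibitem[S+25]{Seo} D. Seo et al., Most two-dimensional bosonic topological orders forbid sign-problem-free quantum Monte Carlo: Nonpositive Gauss sum as an indicator, arXiv:2503.21925.
\bibitem[Sha25]{Sha} L. Shackleton, Twisted quantum doubles are sign problem-free, arXiv:2509.03708.
\bibitem[SGR20]{SGR} A. Smith, O. Golan and Z. Ringel, Intrinsic sign problems in topological quantum field theories, Phys. Rev. Research 2 (2020), 033515.
\bibitem[Tom59]{Tom} J. Tomiyama, On the projection of norm one in $W^*$-algebras III, T\^ohoku Math. J. 11 (1959), 125--129.
\end{thebibliography}
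\end{document}
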